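\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\P{\mathbb P}\def\D{\mathbb D}\def\V{\mathbb V}\def\E{\mathbb E}
\def\cZ{\mathcal Z}\def\cI{\mathcal I}\def\cC{\mathcal C}\def\cO{\mathcal O}
\def\M{\overline{\mathcal M}}
\def\Si{\Sigma}\def\ze{\zeta}\def\ve{\varepsilon}\def\la{\lambda}
\def\nd{\mathrm d}\def\lra{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{A short proof of compactness for analytical log maps\\ in a semistable degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
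\maketitle

\begin{abstract}
Farajzadeh-Tehrani completed the moduli spaces of stable maps to the smooth fibers of a K\"ahler semistable degeneration by a space of analytical log maps to the central fiber. We give a short proof of his compactness theorem. Beyond the classical theory of stable maps, it uses one integration by parts and the Laurent expansion on an annulus. The theorem also asserts that forgetting the log data is a local embedding. We prove this in the sense of orbispaces, and show by a genus one example that it can fail for the underlying topological spaces.
\end{abstract}
\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}\label{intro_s}

Let $\pi\colon\cZ\lra\Delta$ be a \textbf{semistable degeneration}. Thus $\pi$ is a proper holomorphic function on a K\"ahler manifold, restricted over a closed disk $\Delta$ centered at $0$, the fibers $\cZ_\la$ with $\la\neq0$ are smooth, and
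$$
\cZ_0=\bigcup_{i\in\cI}X_i
$$
is a reduced simple normal crossings divisor. Put $L_i=\cO_\cZ(X_i)$. We fix sections $\xi_i$ of $L_i$ with divisors $X_i$, and trivialize $\bigotimes_iL_i$ so that $\prod_i\xi_i=\pi$.

For $g,k\in\N$ and $A\in H_2(\cZ_0,\Z)$, let $\M_{g,k}(\cZ,A)$ be the moduli space of stable maps to $\cZ$ of genus $g$ and class $A$ with $k$ marked points. Each of these maps has its image in one fiber. Not every map to $\cZ_0$ is a limit of maps to the nearby fibers, and one would like to replace $\M_{g,k}(\cZ_0,A)$ by a space that records the constraints satisfied by such limits.

When $\cZ_0$ has two components, Jun Li \cite{Li} did this by expanding the target. General algebraic degenerations are covered by the stable log maps of Gross--Siebert \cite{GS} and Abramovich--Chen \cite{AC}; see also \cite{ACGS}. Parker \cite{Parker} proved a compactness theorem for curves in exploded manifolds. Farajzadeh-Tehrani \cite{FT} introduced a more elementary object, the \textbf{analytical log map}. It is a stable map with a meromorphic section of the pullback of $L_i$ on each component mapped into $X_i$, subject to a combinatorial condition (C1) and an analytical condition (C2). We recall the definition in Section~\ref{log_s}. Equivalence classes of log maps to $\cZ_0$ form a set $\M^{\log}_{g,k}(\cZ_0,A)$. Adding the stable maps to the smooth fibers gives a set $\M^{\log}_{g,k}(\cZ,A)$, and there are forgetful maps
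\begin{equation}\label{forget_e}
\iota\colon\M^{\log}_{g,k}(\cZ,A)\lra\M_{g,k}(\cZ,A),\qquad
\iota\colon\M^{\log}_{g,k}(\cZ_0,A)\lra\M_{g,k}(\cZ_0,A).
\end{equation}

Our purpose is to give a direct proof of the main result of \cite{FT}. Recall that a neighborhood of a stable map $h$ in the moduli space has the form $B/G$, where $G=\Aut(h)$ and $B$ is the base of a universal family. We call $(B,G)$ a \textbf{chart} at $h$; see (G2) in Section~\ref{proof_s}.

\begin{theorem}[{cf.\ \cite[Thm.~1.4]{FT}}]\label{main_th}
For all $g,k,A$, both maps in \eqref{forget_e} have the following properties.
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item The source has a compact, Hausdorff, and metrizable topology whose convergent sequences are the log-Gromov convergent ones. The map $\iota$ is continuous and has finite fibers.
\item The map $\iota$ is a local embedding of orbispaces. That is, every stable map has a chart $(B,G)$ such that $\iota^{-1}(B/G)$ is homeomorphic to $B^{\log}/G$, where $B^{\log}$ is the space of log maps over the members of the family, and $B^{\log}\lra B$ is a local embedding. On the underlying topological spaces, $\iota$ is an embedding near every $[f]$ with $\Aut(f)=\Aut(\iota(f))$.
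\item If $g=0$, then $\iota$ is a global embedding.
\end{enumerate}
\end{theorem}

\begin{remark}
There is one difference from the statement in \cite{FT}, where the map of underlying topological spaces is said to be a local embedding at every point. That assertion is false. In the example of Section~\ref{example_s} it fails for every compact topology on the log moduli space. Part~(2) is its corrected form.
\end{remark}

The only earlier proof that we know is the one in \cite{FT}. It rests on the compactness theory of \cite{FTrel} for curves relative to a divisor, which also covers certain non-integrable almost complex structures. From there it takes the existence of limiting sections, their orders at the nodes, condition (C1), and an asymptotic relation between gluing and rescaling parameters \cite[Prp.~3.10, Lmm.~3.13, Prps.~3.14, 3.15]{FTrel}. It then proves (C2), and repeats the argument for sequences in the central fiber.

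We use none of these results. Three observations take their place.
\begin{itemize}[leftmargin=*]
\item Conditions (C1) and (C2) together say that one system of monomial equations has arbitrarily small solutions. It suffices to solve it approximately (Lemma~\ref{small_lm}).
\item The geometric means of a section at the two ends of a neck satisfy such an equation exactly. Hence no asymptotic analysis of the necks is needed (Lemma~\ref{neck_lm}).
\item The logarithm of the norm of a section is uniformly Lipschitz in the cylindrical metric, by Stokes' theorem. This produces the limiting sections on all components at once (Lemma~\ref{gradient_lm}).
\end{itemize}
The resulting argument does not distinguish between sequences in the smooth fibers and sequences in $\cZ_0$.

Several ingredients are borrowed. The notion of convergence, the monomial equations, and the use of winding numbers to tell log lifts apart come from \cite{FT,FTrel}. The passage from approximate to exact solutions is a multiplicative form of \cite[Lmm.~3.21]{FTrel}. Lemma~\ref{order_lm} is the usual balancing argument for contact orders; compare \cite{GS,FTrel}. Rescaling on each component and a priori bounds on degenerating curves are also familiar from the study of differentials \cite{BCGGM,GKN}. The test functions in Lemma~\ref{gradient_lm} are of the kind used to define Hofer's energy \cite{Hofer}.

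%----------------------------------------------------------------------
\section{Analytical log maps}\label{log_s}

In this section, we state the definitions of \cite{FT} in a form that applies to all fibers of $\pi$, and prove two elementary lemmas about them.

Let $h$ be a stable map $u\colon\Si\lra\cZ$. The marked points play no role and are omitted from the notation. Let $\V$, $\E$, and $\vec\E$ be the sets of vertices, edges, and oriented edges of the dual graph. For $v\in\V$, let $\Si_v$ be the corresponding component of the normalization, $u_v$ the induced map, and
$$
I_v=\{i\in\cI\colon u_v(\Si_v)\subset X_i\}.
$$
An oriented edge $e$ from $v$ to $v'$ determines a nodal point $q_e\in\Si_v$. The reversed edge is $\bar e$, so that $q_e$ is glued to $q_{\bar e}\in\Si_{v'}$. We write $\Si^\circ=\coprod_v\Si^\circ_v$ for the complement of the nodes.

\begin{definition}\label{prelog_df}
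A \textbf{pre-log map} $f$ over $h$ is a collection of meromorphic sections $\ze_{v,i}$ of $u_v^*L_i$, for $v\in\V$ and $i\in\cI$, such that
\begin{enumerate}[label=$(\arabic*)$,leftmargin=*]
\item $\ze_{v,i}=u_v^*\xi_i$ whenever $i\notin I_v$;
\item $\ze_{v,i}$ has no zero or pole in $\Si_v^\circ$, and its orders $s_{e,i}$ at the points $q_e$ satisfy $s_{\bar e,i}=-s_{e,i}$;
\item for each $v$, the function $\prod_{i\in\cI}\ze_{v,i}$ is constant.
\end{enumerate}
Each $\ze_{v,i}$ with $i\in I_v$ is considered only up to a factor in $\C^*$.
\end{definition}

A meromorphic section on $\Si_v$ is determined up to a constant by its divisor. Thus $f$ is determined by $h$ and the integers $s_{e,i}$. Two pre-log maps are \textbf{equivalent} if an isomorphism of the stable maps carries one to the other. In particular, $\Aut(f)$ is the subgroup of $\Aut(h)$ preserving the orders. Once representatives are chosen, $\ze_i$ denotes the section over $\Si^\circ$ that equals $\ze_{v,i}$ on $\Si_v^\circ$.

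Choose a coordinate $z_e$ centered at each $q_e$, and let
$$
\eta_{e,i}=\big(z_e^{-s_{e,i}}\ze_{v,i}\big)(q_e)\in L_i|_{u(q_e)}
$$
be the leading coefficient. Points of the torus $T=(\C^*)^\E\times\prod_v(\C^*)^{I_v}$ are written $(\ve,t)$, with the conventions $\ve_{\bar e}=\ve_e$ and $t_{v,i}=1$ for $i\notin I_v$. Consider the equations
\begin{equation}\label{glue_e}
\ve_e^{s_{e,i}}\,\frac{t_{v,i}}{t_{v',i}}=\frac{\eta_{\bar e,i}}{\eta_{e,i}}
\qquad\text{for all $i\in\cI$ and all $e\in\vec\E$, where $e$ goes from $v$ to $v'$.}
\end{equation}
We abbreviate them to $P(\ve,t)=\eta$, where $P\colon T\lra(\C^*)^{\vec\E\times\cI}$ is a homomorphism of tori.

\begin{definition}\label{log_df}
A pre-log map is a \textbf{log map} if the following conditions hold.
\begin{itemize}[leftmargin=3em]
\item[(C1)] There are numbers $\ell_e=\ell_{\bar e}>0$ and $\sigma_{v,i}$, with $\sigma_{v,i}>0$ for $i\in I_v$ and $\sigma_{v,i}=0$ otherwise, such that $\sigma_{v',i}-\sigma_{v,i}=\ell_es_{e,i}$ for all $i$ and every edge $e$ from $v$ to $v'$.
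\item[(C2)] The system \eqref{glue_e} has a solution in $T$.
\end{itemize}
\end{definition}

A change of the coordinates $z_e$ or of the representatives $\ze_{v,i}$ only multiplies the unknowns in \eqref{glue_e} by constants, so (C2) does not depend on these choices.

\begin{remark}
We check that the equivalence classes of log maps form the set $\M^{\log}_{g,k}(\cZ,A)$ of \cite{FT}. For a map to a smooth fiber, all $I_v$ are empty and there is exactly one pre-log map. Its orders vanish, and (C1) and (C2) hold trivially.

For a map to $\cZ_0$, all $I_v$ are non-empty. We can therefore make the constants in Definition~\ref{prelog_df}(3) equal, as required in \cite[Dfn.~2.4]{FT}. If $i\notin I_v\cup I_{v'}$, then $s_{e,i}$ and $s_{\bar e,i}$ are non-negative, hence zero, and \eqref{glue_e} reads $1=1$. The condition $\mathrm{ob}_\Gamma(f)=1$ of \cite[Dfn.~2.7]{FT} says that the remaining equations have a solution for which $\prod_it_{v,i}$ is independent of $v$. Every solution has this property: multiply \eqref{glue_e} over $i$, and use $\sum_is_{e,i}=0$, $\prod_i\eta_{e,i}=\prod_i\eta_{\bar e,i}$, and the connectedness of $\Si$. Finally, stability is defined in \cite{FT} by the finiteness of $\Aut(f)$. This is equivalent to the stability of $h$, because $\Aut(f)$ has finite index in $\Aut(h)$.
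\end{remark}

We write $x_a\to0$ for a sequence in $T$ all of whose coordinates tend to zero.

\begin{lemma}\label{small_lm}
For a pre-log map $f$, the following are equivalent:
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item $f$ is a log map;
\item there is a sequence $x_a\to0$ in $T$ with $P(x_a)=\eta$;
\item there is a sequence $x_a\to0$ in $T$ with $P(x_a)\to\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $(a)$. By (C1), the point $(r^{\ell_e},r^{\sigma_{v,i}})$ lies in $\ker P$ for all $r>0$. Multiplying a solution of \eqref{glue_e} by this point and letting $r\to0$ gives $(b)$. Conversely, $(b)$ gives two solutions $x,x'$ such that each coordinate of $x/x'\in\ker P$ has modulus greater than $1$. The logarithms of these moduli satisfy (C1), so $(a)$ holds.

It remains to deduce $(b)$ from $(c)$. By the Smith normal form, $P$ is given in suitable monomial coordinates on the two tori by
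$$
(y_1,\ldots,y_m)\longmapsto(y_1^{d_1},\ldots,y_n^{d_n},1,\ldots,1),\qquad d_j\geq1.
$$
Thus $P(T)$ is closed, and every sequence in $P(T)$ tending to $1$ is the image of a sequence tending to $1$. Hence $\eta\in P(T)$ and $\eta/P(x_a)=P(\delta_a)$ with $\delta_a\to1$. The sequence $\delta_ax_a$ satisfies $(b)$.
\end{proof}

Fix Hermitian metrics $\|\cdot\|$ on the bundles $L_i$, with Chern forms $\theta_i$. Let $\omega$ be the K\"ahler form. Since $\cZ$ is compact, there is $\kappa>0$ with $-\kappa\omega\leq\theta_i\leq\kappa\omega$ for all $i$. Every stable map of class $A$ therefore satisfies
\begin{equation}\label{curvature_e}
\int_\Si|u^*\theta_i|\leq D:=\kappa\,\omega(A).
\end{equation}

\begin{lemma}\label{order_lm}
The orders of a log map of class $A$ satisfy $|s_{e,i}|\leq D$. If the dual graph of $h$ is a tree, there is at most one log map over $h$.
\end{lemma}

\begin{proof}
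Let $S\subset\V$. Add the degrees of the sections $\ze_{v,i}$ over $v\in S$. The edges within $S$ cancel, and so
\begin{equation}\label{cut_e}
\sum_{e\text{ leaving }S}s_{e,i}=\sum_{v\in S}\int_{\Si_v}u_v^*\theta_i.
\end{equation}
Suppose that $e_0$ starts at $v_0$ and $s_{e_0,i}>0$. Take $S=\{v\colon\sigma_{v,i}\leq\sigma_{v_0,i}\}$. By (C1), $e_0$ leaves $S$ and every term on the left of \eqref{cut_e} is positive. Hence $s_{e_0,i}\leq D$. Negative orders are handled by reversing the edge. In a tree, each oriented edge is the only one leaving some $S$, so \eqref{cut_e} determines all the orders.
\end{proof}

%----------------------------------------------------------------------
\section{Proof of the main theorem}\label{proof_s}

We first state what we use about ordinary stable maps. A \textbf{family} over a metrizable space $B$ consists of a family of marked nodal curves $\cC\lra B$, locally pulled back from a proper flat holomorphic family by a continuous map, and a continuous map $u\colon\cC\lra\cZ$ that restricts to a stable map $h_b$ on each fiber $\cC_b$. A sequence of stable maps \textbf{Gromov converges} to $h$ if, apart from finitely many terms, it forms a family over $\N\cup\{\infty\}$ with fiber $h$ at $\infty$. The following facts are classical; see \cite{Gromov,FO}, \cite[Sec.~9]{Pardon}, and \cite[Sec.~6.3]{Swaminathan}.
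\begin{itemize}[leftmargin=3em]
\item[(G1)] Gromov convergence is the convergence of a compact metrizable topology on $\M_{g,k}(\cZ,A)$.
\item[(G2)] Let $h$ be a stable map and $G=\Aut(h)$. Then $h$, with its $G$-action, is the fiber at a fixed point $o$ of a $G$-equivariant family over a metrizable $G$-space $B$ with the following properties. The quotient $B/G$ is an open neighborhood of $[h]$. Every isomorphism between two fibers is induced by an element of $G$. Every family over $\N\cup\{\infty\}$ with fiber $h_b$ at $\infty$ is, apart from finitely many terms, pulled back along a sequence $b_a\to b$.
\end{itemize}
The chart $(B,G)$ is obtained by stabilizing the domain with local hypersurfaces transverse to $u$ and using the Kuranishi family of the stabilized curve. It can be replaced by any invariant open neighborhood of $o$. Neither fact involves the divisor $\cZ_0$.

Now consider any family $\cC\lra B$ and a point $o\in B$. Let $\V$ and $\E$ refer to the fiber $\Si=\cC_o$. After shrinking $B$ around $o$, we can cover $\cC$ by finitely many \textbf{products} $\{|z|<2\}\times B$ and by disjoint \textbf{necks}
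$$
\big\{(z_e,z_{\bar e},b)\colon z_ez_{\bar e}=\ve_e(b),\ |z_e|,|z_{\bar e}|<2\big\},
$$
one for each node of $\Si$. Here $\ve_e$ is continuous, $\ve_e(o)=0$, and $|\ve_e|<1$. We arrange that the smaller sets obtained by replacing $2$ with $1$ still cover $\cC$. We also arrange that $u$ maps each product and each neck into a compact subset of a coordinate ball, over which we fix holomorphic trivializations of the $L_i$. The nodes of $\cC_b$ correspond to the necks with $\ve_e(b)=0$.

Take a pre-log map over $h_b$ and choose representatives of its sections. On a neck, $\ze_i$ is then a function. Let $w_{e,i}$ be its winding number along the circle $|z_e|=1$, and define the \textbf{geometric mean}
$$
\mu_{e,i}=\exp\bigg(\frac{1}{2\pi\sqrt{-1}}\oint_{|z_e|=1}\log\big(z_e^{-w_{e,i}}\ze_i\big)\,\frac{\nd z_e}{z_e}\bigg)\in\C^*.
$$
The logarithm has a continuous branch on the circle, and the choice of branch does not affect $\mu_{e,i}$. Both $w_{e,i}$ and $\mu_{e,i}$ depend continuously on the restriction of $\ze_i$ to the circle. Multiplying $\ze_i$ by a constant multiplies $\mu_{e,i}$ by the same constant.

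\begin{lemma}\label{neck_lm}
If $\ve_e(b)=0$, then $w_{e,i}$ and $\mu_{e,i}$ are the order and the leading coefficient of $\ze_i$ at the center of the $z_e$-disk. If $\ve_e(b)\neq0$, then
$$
\mu_{\bar e,i}=\ve_e(b)^{w_{e,i}}\mu_{e,i}.
$$
In both cases, $w_{\bar e,i}=-w_{e,i}$.
\end{lemma}

\begin{proof}
Write $\ze_i=z_e^{w_{e,i}}\exp\psi(z_e)$, where $\psi$ is holomorphic on the $z_e$-disk in the first case and on the whole annular neck in the second. Then $\mu_{e,i}=\exp\psi_0$, where $\psi_0$ is the constant term of the Laurent series of $\psi$. With Definition~\ref{prelog_df}(2), this settles the first case. In the second case, substitute $z_e=\ve_e(b)/z_{\bar e}$, which does not change the constant term.
\end{proof}

Use a partition of unity to patch the metrics $|\nd z|^2$ on the products and $|\nd z_e/z_e|^2=|\nd z_{\bar e}/z_{\bar e}|^2$ on the necks. This gives a continuous family of conformal metrics on the curves $\cC_b^\circ$, with cylindrical ends at the nodes. The next lemma is the only estimate that we need.

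\begin{lemma}\label{gradient_lm}
After shrinking $B$, there is a constant $N_0$ such that, for all $b\in B$, every log map over $h_b$ satisfies
$$
\big|\nd\log\|\ze_i\|\big|\leq N_0\quad\text{on }\cC_b^\circ,\qquad i\in\cI.
$$
\end{lemma}

\begin{proof}
Put $H=\log\|\ze_i\|$. Each $x\in\cC_b^\circ$ lies in one of the smaller products or necks. Accordingly, define a holomorphic embedding $\phi\colon\D\lra\cC^\circ_b$ of the unit disk, with $\phi(0)=x$, by
$$
\phi(\tau)=z(x)+\tau/3\qquad\text{or}\qquad
\phi(\tau)=\big(z_e(x)\exp(\tau/3),\ z_{\bar e}(x)\exp(-\tau/3)\big).
$$
After shrinking $B$, there is a constant $K$, depending only on the family and the choices above, such that
\begin{equation}\label{disk_e}
K^{-1}\leq|\nd\phi|\leq K,\qquad H\circ\phi=H_1+H_2,\qquad H_1\text{ is harmonic},\qquad|\nd H_2|\leq K.
\end{equation}
Indeed, $\phi(\D)$ lies where the coordinates have modulus at most $3/2$, and there the metric is uniformly comparable with the model metric. We take $H_1=\log|\ze_i\circ\phi|$ in the chosen trivialization, so that $H_2$ is a fixed smooth function of $u\circ\phi$. Since $\phi$ extends to $|\tau|<2$ within the same product or neck, Cauchy's estimate bounds $\nd(u\circ\phi)$ on $\D$.

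Near a nodal point of order $s$, the function $H$ is $s\log|z|$ plus a smooth function. In particular, $N=\sup|\nd H|$ is finite, and we may assume that $N>0$. On $\cC_b^\circ$ we have $\nd{*\nd H}=-2\pi u^*\theta_i$. Let $\chi\colon\R\lra\R$ be smooth, bounded, and increasing. Apply Stokes' theorem to $\chi(H)\,{*\nd H}$ outside small disks around the nodal points, and let the disks shrink. There are at most $2|\E|$ such points, and the integral of $|{*\nd H}|$ around each of them tends to $2\pi|s|$. By \eqref{curvature_e} and Lemma~\ref{order_lm},
\begin{equation}\label{stokes_e}
\int_{\cC_b^\circ}\chi'(H)\,\nd H\wedge{*\nd H}\leq M\sup|\chi|,\qquad M:=2\pi D(1+2|\E|).
\end{equation}

Take $\chi(y)=\arctan\big((y-H(x))/(KN)\big)$. On $\phi(\D)$ we have $|H-H(x)|\leq KN$, and hence $\chi'(H)\geq1/(2KN)$. By \eqref{stokes_e} and conformal invariance,
$$
\frac1\pi\int_\D|\nd(H\circ\phi)|^2\leq KMN.
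$$
Now \eqref{disk_e}, the mean value property of $\nd H_1$, and the Cauchy--Schwarz inequality give
$$
K^{-1}|\nd H(x)|\leq|\nd(H\circ\phi)(0)|\leq\frac1\pi\int_\D|\nd(H\circ\phi)|+2K\leq\sqrt{KMN}+2K.
$$
Taking the supremum over $x$, we get $N\leq K\sqrt{KMN}+2K^2$. Therefore $N\leq K^3M+4K^2$.
\end{proof}

The following is the notion of convergence of \cite[Sec.~3]{FT}, in our notation.

\begin{definition}\label{conv_df}
In a family of stable maps, let $f_a=(\ze_{a,i})$ be log maps over $h_{b_a}$ and let $f=(\ze_{v,i})$ be a log map over $h_b$, with domain $\Si$. We say that $f_a$ \textbf{converges} to $f$ if $b_a\to b$ and there are constants $t_{a,v,i}\in\C^*$, equal to $1$ for $i\notin I_v$, such that
\begin{equation}\label{conv_e}
t_{a,v,i}^{-1}\,\ze_{a,i}\lra\ze_{v,i}\qquad\text{locally uniformly on }\Si_v^\circ
\end{equation}
for all $v$ and $i$. Here nearby fibers are compared in local product coordinates, whose choice is immaterial. A sequence in $\M^{\log}_{g,k}(\cZ,A)$ \textbf{log-Gromov converges} if, apart from finitely many terms, it has representatives that converge in some family.
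\end{definition}

\begin{proposition}\label{limit_pr}
Suppose that $b_a\to o$ in the base of a family and that $f_a$ is a log map over $h_{b_a}$. Then a subsequence of $(f_a)$ converges to a log map over $h_o$.
\end{proposition}

\begin{proof}
We use products and necks adapted to $\Si=\cC_o$. For each $v\in\V$, choose $p_v\in\Si_v^\circ$ with $u(p_v)\notin X_i$ for all $i\notin I_v$, and points $p_{a,v}\in\cC^\circ_{b_a}$ tending to $p_v$.

\medskip\noindent
\emph{Step 1: choice of representatives.}
By Lemma~\ref{small_lm}, the system \eqref{glue_e} for $f_a$, written in the neck coordinates, has arbitrarily small solutions. Choose one, and multiply each section of $f_a$ by the corresponding $t$-coordinate of the solution. If $\ve_e(b_a)=0$, let $\ve_{a,e}$ be the coordinate of the solution at that node. Otherwise, let $\ve_{a,e}=\ve_e(b_a)$. In both cases $\ve_{a,e}\neq0$, and by Lemma~\ref{neck_lm} the winding numbers and geometric means of the new representatives satisfy
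\begin{equation}\label{exact_e}
\mu_{a,\bar e,i}=\ve_{a,e}^{\,w_{a,e,i}}\mu_{a,e,i}\qquad\text{for all }e\in\vec\E,\ i\in\cI.
\end{equation}
Put $t_{a,v,i}=\|\ze_{a,i}(p_{a,v})\|$ for $i\in I_v$, and $t_{a,v,i}=1$ otherwise. If the solutions are chosen small enough, then
\begin{equation}\label{tozero_e}
\ve_{a,e}\to0\quad(e\in\E),\qquad t_{a,v,i}\to0\quad(v\in\V,\ i\in I_v).
\end{equation}
The first statement is clear. For the second, if the component through $p_{a,v}$ is mapped into $X_i$, we can arrange that $t_{a,v,i}<1/a$. If it is not, then $t_{a,v,i}=\|\xi_i(u(p_{a,v}))\|$, and this quantity tends to $\|\xi_i(u(p_v))\|=0$.

\medskip\noindent
\emph{Step 2: the limiting sections.}
Fix $v$ and $i$. If $i\notin I_v$, then for large $a$ the component through $p_{a,v}$ is not mapped into $X_i$, and $\ze_{a,i}=u^*\xi_i$ on it. Thus, whether or not $i\in I_v$, the values of $\log\|t_{a,v,i}^{-1}\ze_{a,i}\|$ at $p_{a,v}$ are bounded. Since $\Si_v^\circ$ is connected, Lemma~\ref{gradient_lm} shows that these functions are locally uniformly bounded along $\Si_v^\circ$. By Montel's theorem, \eqref{conv_e} holds along a subsequence, for all $v$ and $i$, with nowhere vanishing holomorphic sections $\ze_{v,i}$ on $\Si_v^\circ$.

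The gradient bound passes to the limit, so $\big|\log\|\ze_{v,i}\|\big|=O\big(\log|z_e|^{-1}\big)$ near $q_e$. Hence $\ze_{v,i}$ is meromorphic on $\Si_v$. Let $s_{e,i}$ and $\eta_{e,i}$ be its order and leading coefficient at $q_e$. As in Lemma~\ref{neck_lm}, these are its winding number and geometric mean on the circle $|z_e|=1$. Uniform convergence on that circle gives
\begin{equation}\label{means_e}
w_{a,e,i}=s_{e,i}\ \text{ for large }a,\qquad\mu_{a,e,i}/t_{a,v,i}\lra\eta_{e,i}.
\end{equation}
In particular, $s_{\bar e,i}=-s_{e,i}$. Conditions (1) and (3) of Definition~\ref{prelog_df} also pass to the limit, so $f=(\ze_{v,i})$ is a pre-log map.

\medskip\noindent
\emph{Step 3: the limit is a log map.}
Let $e$ go from $v$ to $v'$. By \eqref{exact_e} and \eqref{means_e}, for large $a$,
$$
\ve_{a,e}^{\,s_{e,i}}\,\frac{t_{a,v,i}}{t_{a,v',i}}
=\frac{\mu_{a,\bar e,i}/t_{a,v',i}}{\mu_{a,e,i}/t_{a,v,i}}\lra\frac{\eta_{\bar e,i}}{\eta_{e,i}}.
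$$
Together with \eqref{tozero_e}, this is condition $(c)$ of Lemma~\ref{small_lm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_th}]
The second map in \eqref{forget_e} is the restriction of the first over the closed subset $\M_{g,k}(\cZ_0,A)$. It is therefore enough to treat the first.

Let $(B,G)$ be a chart, small enough that the necks are defined, and let $B^{\log}$ be the set of pairs consisting of a point $b\in B$ and a log map $f$ over $h_b$. Consider
$$
\Phi\colon B^{\log}\lra B\times\Z^{\vec\E\times\cI},\qquad f\longmapsto\big(b,(w_{e,i})\big).
$$
This map is injective, because the orders of $f$ at its nodes are among the $w_{e,i}$. If $f_a$ converges to $f$, then $\Phi(f_a)\to\Phi(f)$, by the continuity of winding numbers. Conversely, suppose that $\Phi(f_a)\to y$. By Proposition~\ref{limit_pr}, every subsequence of $(f_a)$ has a convergent subsequence, whose limit has image $y$. Thus $y=\Phi(f)$ for a unique $f$, and all these limits equal $f$. For $i\in I_v$, choose $t_{a,v,i}$ so that \eqref{conv_e} holds at one point of $\Si_v^\circ$. This removes the ambiguity of a constant factor in the limits, so the whole sequence converges to $f$.

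Hence $\Phi$ identifies $B^{\log}$ with a closed subset of $B\times\Z^{\vec\E\times\cI}$, and convergence in the resulting metrizable topology is that of Definition~\ref{conv_df}. Each level set of $(w_{e,i})$ is open in $B^{\log}$ and projects homeomorphically onto a closed subset of $B$. So $B^{\log}\lra B$ is a local embedding. It is proper by Proposition~\ref{limit_pr}, and therefore has finite fibers. The action of $G$ on $B^{\log}$ preserves convergence, so it is an action by homeomorphisms. As $G$ is finite, $B^{\log}/G$ is metrizable.

Call a subset of $\M^{\log}_{g,k}(\cZ,A)$ open if every sequence that log-Gromov converges to one of its points eventually lies in it. Then $\iota$ is continuous, and $U=\iota^{-1}(B/G)$ is open. By (G2), $U=B^{\log}/G$ as a set, and a sequence log-Gromov converges in $U$ exactly when it lifts to a convergent sequence in $B^{\log}$, that is, when it converges in $B^{\log}/G$. Thus $U$ is homeomorphic to $B^{\log}/G$, and the convergent sequences of our topology are the log-Gromov convergent ones.

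Two points either have different images under $\iota$ or lie in a common $U$, so the space is Hausdorff. By (G1), the target of $\iota$ is a finite union of compact sets, each contained in some $B/G$. Their preimages are compact, so the space is compact. Being also Hausdorff and locally metrizable, it is metrizable. This proves (1) and the orbispace statement in (2).

Suppose that $f$ lies over the center $o$ of the chart and that $\Aut(f)=G$. Then $f$ is a fixed point of $B^{\log}$. The intersection $W$ of the $G$-translates of the level set containing $f$ is an invariant open neighborhood of $f$ that embeds equivariantly in $B$. Hence $W/G\lra B/G$ is an embedding, which completes (2).

Finally, if $g=0$, then $\iota$ is injective by Lemma~\ref{order_lm}. A continuous injection of a compact space into a Hausdorff space is an embedding.
\end{proof}

%----------------------------------------------------------------------
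\section{Genus one curves in a pencil of conics}\label{example_s}

In this section, we show that the hypothesis on automorphisms in Theorem~\ref{main_th}(2) cannot be dropped. Let
$$
\cZ=\big\{([x_0,x_1,x_2],\la)\in\P^2\times\Delta\colon x_1x_2=\la x_0^2\big\}.
$$
This is a semistable degeneration. Its central fiber consists of the two lines $X_i=\{x_i=\la=0\}$, $i=1,2$, which meet at one point $p$. Put $A=3[X_1]+3[X_2]$.

\begin{proposition}
There is no compact topology on $\M^{\log}_{1,1}(\cZ,A)$, or on $\M^{\log}_{1,1}(\cZ_0,A)$, for which $\iota$ is continuous and locally injective.
\end{proposition}

\begin{proof}
Take four copies $\Si_1,\ldots,\Si_4$ of $\P^1$. Glue $0\in\Si_1$ to $1\in\Si_2$, glue $0,\infty\in\Si_2$ to $0,\infty\in\Si_3$ respectively, and glue $1\in\Si_3$ to $0\in\Si_4$. The result has arithmetic genus one. Contract $\Si_2$ and $\Si_3$ to $p$. Map $\Si_1$ to $X_1$ and $\Si_4$ to $X_2$ by $z\mapsto z^3$, in coordinates on the lines that vanish at $p$. Marking a point $c\in\Si_2-\{0,1,\infty\}$ gives a stable map $h_c$ of class $A$, which depends continuously on $c$.

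We list the log maps over $h_c$. Normalize the sections so that $\ze_{v,1}=\ze_{v,2}^{-1}$, and orient each edge from $\Si_v$ to $\Si_{v+1}$. The two outer edges have $s_{e,2}=3$. Since $u^*L_2$ is trivial on $\Si_2$, the middle edges at $0$ and $\infty$ have $s_{e,2}=m$ and $s_{e,2}=3-m$ for some $m\in\Z$. By (C1) these two numbers have the same sign, so $m\in\{1,2\}$. Both values give pre-log maps, with
$$
\ze_{2,2}=\frac{z^m}{(z-1)^3},\qquad\ze_{3,2}=\frac{(z-1)^3}{z^m}.
$$
If we set $t_{v,1}=r^{4-v}$ and $t_{v,2}=r^{v-1}$, then \eqref{glue_e} reduces to
$$
\ve_e^{s_{e,2}}=r\,\eta_{\bar e,2}/\eta_{e,2}
$$
for each of the four edges. All the exponents are positive, so there are solutions that tend to zero with $r$. By Lemma~\ref{small_lm}, there are exactly two log maps over $h_c$.

An automorphism of $h_c$ preserves each component. To exchange the two log maps, it must exchange $0$ and $\infty$ in $\Si_2$. Since it also fixes $1\in\Si_2$, it acts there by $z\mapsto1/z$, which fixes the marked point only if $c=-1$. For $c=-1$ such an automorphism exists: take $z\mapsto1/z$ on $\Si_2$ and $\Si_3$, and the identity on $\Si_1$ and $\Si_4$. Therefore
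$$
\big|\iota^{-1}([h_c])\big|=
\begin{cases}1,&c=-1,\\ 2,&c\neq-1.\end{cases}
$$

Suppose that $\iota$ is continuous for some compact topology, and let $W$ be an open neighborhood of the only point over $[h_{-1}]$. The image of the complement of $W$ is compact, hence closed, and does not contain $[h_{-1}]$. So for $c\neq-1$ close to $-1$, both points over $[h_c]$ lie in $W$. Thus $\iota|_W$ is not injective.
\end{proof}

\begin{remark}
In \cite{FT}, local injectivity is obtained by restricting to nearby log maps with the same orders and winding numbers as a given one. These numbers are functions on $B^{\log}$, and the example shows that they need not descend to $B^{\log}/G$. On the stratum above, the log curves are parametrized by $c$, while the stable maps satisfy $[h_c]=[h_{1/c}]$. The forgetful map is a double cover branched at $c=-1$.
\end{remark}

%----------------------------------------------------------------------
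\end{document}
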